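\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\MM{{\mathbb M}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\def\mint{{{\bf-}\!\!\!\!\!\!\hspace{-.1em}\int}}
\def\limsup{\mathop{\overline{\lim}}}
\def\liminf{\mathop{\underline{\lim}}}
\def\Ginf{\Gamma\hbox{-}\liminf_{t\to\infty}}
\def\Gsup{\Gamma\hbox{-}\limsup_{t\to\infty}}
\setlist[enumerate]{leftmargin=*,label={\rm(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
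\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[$\Gamma$-convergence on arbitrary metric measure spaces]{$\Gamma$-convergence of nonconvex integrals on arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $\Gamma$-compactness and integral representation for nonconvex vectorial integrals with $p$-growth, $1\le p<\infty$, on metric measure spaces, assuming neither a doubling condition nor a Poincar\'e inequality. The limit integrand is computed from local Dirichlet problems. This formula is valid along a differentiation basis if and only if Lebesgue's differentiation theorem is.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,d)$ be a separable metric space, let $\mu$ be a finite Borel measure on $\Omega$, and fix a real number $p\geq1$ and an integer $m\geq1$. We study the $\Gamma$-convergence, as $t\to\infty$, of the integrals
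\begin{equation}\label{Et}
E_t(u,A):=\int_A L_t(\nabla u)\,d\mu .
\end{equation}
Here $A\subset\Omega$ is open and $u:\Omega\to\RR^m$ is a Sobolev map. The integrands $L_t$ have $p$-growth, may depend on the point of $\Omega$, and need not be convex or continuous. There are two questions: are the $\Gamma$-limits again of the form \eqref{Et}, and how is their integrand obtained from $\{L_t\}_{t>0}$?

In $\RR^N$ with the Lebesgue measure the first answer is positive (see \cite{BDM,DM}), and the integrand is found by differentiating the infima of local Dirichlet problems (see \cite{DMM,BFM,AHM16}). Anza Hafsa and Mandallena brought this method to metric measure spaces, in \cite{AHM15} for relaxation and in \cite[Theorem 2.2]{AHM17} for $\Gamma$-convergence. The latter theorem is our starting point. It assumes that $p>1$, that the ambient space is a complete and locally compact length space, that $\mu$ is doubling, and that a $(1,p)$-Poincar\'e inequality holds. Later papers treat abstract local functionals \cite{AHM22} and unbounded integrands \cite{AHM18,AHM24}, still in Cheeger's framework \cite{Ch} of doubling spaces with a Poincar\'e inequality. For an abstract gradient, the relaxed functional is shown in \cite{AHM15} to have a density. In the nonconvex case this density is identified there as a function of $\nabla u$ under a doubling condition, a Sobolev inequality and a differentiability assumption. For gradients along Lipschitz vector fields of $\RR^N$, with the Lebesgue measure, compactness and representation theorems for scalar functionals are deduced from the euclidean ones in \cite{MPS,Ve}.

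We answer both questions with no geometric assumption on $(\Omega,d,\mu)$, for all $p\geq1$, and for gradients which may have infinitely many components and need not be closable (Theorem \ref{Main}). The formula of \cite{AHM17} for the limit integrand uses balls. We show that it holds for all integrands exactly when Lebesgue's differentiation theorem holds for balls. On every space it holds with suitable cells in place of balls. We also determine what the formula computes when $\{E_t\}_{t>0}$ does not converge: the least measure above the $\Gamma$-limit sup. This can be larger than the $\Gamma$-limit sup, so the equality stated in \cite[(2.6)]{AHM17} has to be amended (we follow the numbering of the arXiv version). Unbounded integrands are not considered, and for $p=1$ the limit is described on the Sobolev space, not on $BV$.

Three arguments replace the geometric assumptions. Instead of blowing up $u$ to an affine map, we use a Lusin type theorem for gradients (Lemma \ref{Lusin}). Instead of the Sobolev inequality, we use a consequence of the chain rule for sums of functions with small supports (Lemma \ref{Small}). Instead of Vitali's covering theorem, we select overlapping sets one by one, and stop when a fixed amount of energy has been gained (Lemma \ref{OffZ}).

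The results are stated in Section 2, and the tools are gathered in Section 3. Theorem \ref{Main} is proved in Section 4. Section 5 contains the proofs of its corollaries and three counterexamples.

\subsubsection*{Notation}
We write $\cO(\Omega)$ for the class of open subsets of $\Omega$, $Q_\rho(x)$ for the open ball of center $x$ and radius $\rho$, and $\mu^*$ for the outer measure of $\mu$. For $A\in\cO(\Omega)$ and $r>0$ we set
$$
A^r:=\{x\in\Omega:\dist(x,\Omega\setminus A)>r\},\qquad \mint_A g\,d\mu:=\frac1{\mu(A)}\int_Ag\,d\mu .
$$
Distances to the empty set are infinite. The letter $C$ denotes constants depending only on $m$, $p$ and the numbers $\alpha,\beta$ in \eqref{Growth}. We often use that a finite Borel measure on $\Omega$ is outer regular, and inner regular with respect to closed sets.

\section{Main results}

\subsection{The framework}
An {\em $L^p_\mu$-normed module} (see \cite{Gi}) is a module $M$ over $L^\infty_\mu(\Omega)$ with a map $|\cdot|:M\to L^p_\mu(\Omega)$ such that $|\xi|\ge0$, $|f\xi|=|f||\xi|$, $|\xi+\eta|\le|\xi|+|\eta|$, and $\|\xi\|_p:=\||\xi|\|_{L^p_\mu}$ is a complete norm. The model is $L^p_\mu(\Omega;\RR^N)$. On $M^m$ we set $|\xi|^2:=\sum_j|\xi_j|^2$. We say that $\xi=\eta$ on a Borel set $B$ if $|\xi-\eta|=0$ a.e. on $B$. The next definition is close to the setting of \cite[\S2.1]{AHM15}.

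\begin{definition}\label{Grad}
A {\em gradient} is a linear map $\nabla$ from a linear space $\cA$ of bounded Lipschitz functions on $\Omega$ to an $L^p_\mu$-normed module $M$, with $|\nabla f|\in L^\infty_\mu(\Omega)$ for all $f\in\cA$, such that:
\begin{enumerate}[label={\rm(G\arabic*)}]
\item if $f\in\cA^k$ and $\Phi\in C^\infty(\RR^k)$, then $\Phi(f)\in\cA$ and $\nabla\Phi(f)=\sum_i\partial_i\Phi(f)\nabla f_i$;
\item if $\dist(B,B')>0$, there is $\varphi\in\cA$ with $0\le\varphi\le1$, $\varphi=1$ on $B$ and $\varphi=0$ on $B'$;
\item the finite sums $\sum_i\one_{B_i}\nabla f_i$, with $B_i$ Borel and $f_i\in\cA$, are dense in $M$.
\end{enumerate}
\end{definition}

Condition (G3) can always be achieved by replacing $M$ with the closure of these sums.

\begin{remark}\label{Examples}
With this convention, the definition covers the following situations.
\begin{enumerate}
\item Cheeger's differential on $\cA={\rm Lip}(\Omega)$, which is the setting of \cite{AHM17}.
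\item A bounded open subset $\Omega$ of any complete separable metric space with a measure finite on bounded sets, $p>1$, $\cA={\rm Lip}(\Omega)$, and the differential with values in the cotangent module \cite{Gi,GP}. Here (G1) follows from the Leibniz rule and the bound $|\nabla f|\le{\rm Lip}(f)$, by $C^1$ approximation of $\Phi$ with polynomials.
\item A bounded set $\Omega\subset\RR^N$ with any finite Borel measure, the restrictions of smooth functions, and $\nabla f=(X_1f,\dots,X_kf)$ for bounded Borel vector fields $X_i$. This includes the energies with respect to a measure of \cite{BBS}.
\end{enumerate}
\end{remark}

A gradient is fixed from now on. The Sobolev space $W=W^{1,p}_\mu(\Omega)$ is the closure of $\{(f,\nabla f):f\in\cA\}$ in $L^p_\mu(\Omega)\times M$. For $A\in\cO(\Omega)$, the space $W_0(A)$ is defined in the same way from the $f\in\cA$ which vanish outside $A$. The two components of $u\in W$ are written $u$ and $\nabla u$. If $\nabla$ is closable, as in (a) and (b) above, the first determines the second, but we never use this. Convergence in $L^p_\mu$ or in measure, and the norm $\|u\|_p$, refer to the first component.

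An {\em integrand} is a map $L:M^m\to L^1_\mu(\Omega)$ which is local: $L(\xi)=L(\eta)$ a.e. on every Borel set on which $\xi=\eta$. When $M\subset L^p_\mu(\Omega;\RR^N)$, any Borel function $L(x,\xi)$ with $p$-growth defines the integrand $\xi\mapsto L(\cdot,\xi(\cdot))$. We consider integrands $L_t$, $t>0$, such that
\begin{equation}\label{Growth}
\alpha|\xi|^p\le L_t(\xi)\le a+\beta|\xi|^p\quad\hbox{a.e., for all }\xi\in M^m,
\end{equation}
where $\alpha,\beta>0$ and $0\le a\in L^1_\mu(\Omega)$ do not depend on $t$. For $u\in W^m$ and $A\in\cO(\Omega)$ we define $E_t(u,A)$ by \eqref{Et} and we set
$$
\Ginf E_t(u,A):=\inf\Big\{\liminf_{t\to\infty}E_t(u_t,A):u_t\in W^m,\ u_t\to u\hbox{ in }L^p_\mu\Big\}.
$$
The $\Gamma$-limit sup is defined likewise. We say that $\{E_t\}_{t>0}$ {\em $\Gamma$-converges} if the two agree for all $u$ and $A$. For $Q\in\cO(\Omega)$ with $\mu(Q)>0$ and $\xi\in M^m$, the local Dirichlet problem is
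$$
\cH^QL_t(\xi):=\inf\left\{\mint_QL_t(\xi+\nabla w)\,d\mu:w\in W_0(Q)^m\right\}.
$$

\begin{definition}
A {\em basis} $\cB$ assigns to a.e. $x\in\Omega$ a family $\cB(x)$ of open sets $Q\ni x$ with $\mu(Q)>0$ and $\mu(\partial Q)=0$, in such a way that for all $r>0$ the family
$$
\cB_r(x):=\Big\{Q\in\cB(x):\sup_{y\in Q}d(x,y)<r\Big\}
$$
is nonempty, and the function
$$
g_r^*(x):=\sup_{Q\in\cB_r(x)}\mint_Qg\,d\mu
$$
is measurable whenever $0\le g\in L^1_\mu(\Omega)$. Limits as $Q\to x$ are taken over $Q\in\cB_r(x)$ with $r\to0$. We call $\cB$ a {\em Lebesgue basis} if, for every $g\in L^1_\mu(\Omega)$, the mean of $g$ on $Q$ tends to $g(x)$ as $Q\to x$, for a.e. $x$.
\end{definition}

\begin{proposition}\label{Bases}
The balls $Q_\rho(x)$, with $x$ in the support of $\mu$ and $\mu(\{y:d(x,y)=\rho\})=0$, form a basis. Every space $(\Omega,d,\mu)$ has a Lebesgue basis.
\end{proposition}

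At each point only countably many radii are excluded, and limits as $\rho\to0$ are taken along the other ones. As is well known, the balls form a Lebesgue basis if $\mu$ is doubling, and also for any $\mu$ if $\Omega\subset\RR^N$.

\subsection{The $\Gamma$-convergence theorem}
Here is our main result.

\begin{theorem}\label{Main}
Assume \eqref{Growth}.
\begin{enumerate}
\item Every sequence $t_n\to\infty$ has a subsequence along which $E_{t_n}$ $\Gamma$-converges. Whenever $E_{t_n}$ $\Gamma$-converges, its limit is $\int_AL(\nabla u)\,d\mu$ for a unique integrand $L$, and for all $\xi,\eta\in M^m$,
\begin{equation}\label{Lip}
0\le L(\xi)\le a+\beta|\xi|^p,\qquad|L(\xi)-L(\eta)|\le C\big(a+|\xi|^p+|\eta|^p\big)^{1-\frac1p}|\xi-\eta|.
\end{equation}
\item Let $\cL$ be the set of the integrands obtained in {\rm(a)}. For all $u\in W^m$ and $A\in\cO(\Omega)$,
$$
\Ginf E_t(u,A)=\min_{L\in\cL}\int_AL(\nabla u)\,d\mu,\qquad\Gsup E_t(u,A)=\sup_{L\in\cL}\int_AL(\nabla u)\,d\mu .
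$$
\item Let $\widehat L(\xi)$ be the essential supremum of the family $\{L(\xi):L\in\cL\}$. If $\cB$ is a Lebesgue basis, then for every $\xi\in M^m$,
\begin{equation}\label{Cell}
\lim_{Q\to x}\limsup_{t\to\infty}\cH^QL_t(\xi)=\widehat L(\xi)(x)\quad\hbox{for a.e. }x\in\Omega .
\end{equation}
\item Conversely, let $\cB$ be a basis for which \eqref{Cell} holds whenever $L_t(\xi)=g+|\xi|^p$ with $0\le g\in L^1_\mu(\Omega)$. Then $\cB$ is a Lebesgue basis.
\end{enumerate}
\end{theorem}

It yields the following convergence criteria.

\begin{corollary}\label{Criterion}
Assume \eqref{Growth} and let $\cB$ be a Lebesgue basis.
\begin{enumerate}
\item The family $\{E_t\}_{t>0}$ $\Gamma$-converges if and only if, for every $\xi\in M^m$, the element $x\mapsto\lim_{Q\to x}\limsup_n\cH^QL_{t_n}(\xi)$ of $L^1_\mu(\Omega)$ does not depend on the sequence $t_n\to\infty$. In that case
$$
\Gamma\hbox{-}\lim_{t\to\infty}E_t(u,A)=\int_A\widehat L(\nabla u)\,d\mu=\int_A\lim_{Q\to x}\limsup_{t\to\infty}\cH^QL_t(\nabla u)\,d\mu(x).
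$$
\item It is sufficient for $\Gamma$-convergence that, for every $\xi\in M^m$ and a.e. $x$,
$$
\liminf_{Q\to x}\Big(\limsup_{t\to\infty}\cH^QL_t(\xi)-\liminf_{t\to\infty}\cH^QL_t(\xi)\Big)=0 .
$$
\end{enumerate}
\end{corollary}

\subsection{Finite dimensional gradients}
Suppose that $M=\{\xi\in L^p_\mu(\Omega;\RR^N):\xi=\xi P\}$, where $P$ is a Borel field of orthogonal projections of $\RR^N$. This is so in Remark \ref{Examples}(a), where $P$ keeps in each chart as many coordinates as the chart has, and in Remark \ref{Examples}(c). Let $\MM$ be the space of $m\times N$ matrices. For $\xi\in\MM$ we set
$$
\cH^\rho_\mu L_t(x,\xi):=\cH^{Q_\rho(x)}L_t(\xi P).
$$
This is the function used in \cite{AHM17}, a constant matrix being read chart by chart.

\begin{corollary}\label{Finite}
Assume \eqref{Growth}, and that the balls form a Lebesgue basis. Then, for a.e. $x$, the limit
$$
\widehat L(x,\xi):=\lim_{\rho\to0}\limsup_{t\to\infty}\cH^\rho_\mu L_t(x,\xi)
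$$
exists for all $\xi\in\MM$, and it is a Carath\'eodory function. For all $u\in W^m$ and $A\in\cO(\Omega)$,
\begin{align}
\Ginf E_t(u,A)&\ge\int_A\limsup_{\rho\to0}\liminf_{t\to\infty}\cH^\rho_\mu L_t(x,\nabla u(x))\,d\mu(x),\label{Low}\\
\Gsup E_t(u,A)&\le\int_A\widehat L(x,\nabla u(x))\,d\mu(x),\label{Up}
\end{align}
with an upper integral in \eqref{Low}. The right-hand side of \eqref{Up} is the least finite Borel measure which majorizes the left-hand side on $\cO(\Omega)$. Equality holds in \eqref{Up} if $\{E_t\}_{t>0}$ $\Gamma$-converges.
\end{corollary}

In particular \cite[(2.5) and Corollary 2.3]{AHM17} remain true when all the assumptions made there on the space are replaced by Lebesgue's differentiation theorem.

\subsection{Relaxation}
We return to a general gradient and take $L_t\equiv L$, $E_t\equiv E$. The $\Gamma$-limit is then the $L^p_\mu$-lower semicontinuous envelope $\overline E(\cdot,A)$ of $E(\cdot,A)$. The next statement extends \cite[Corollary 2.4]{AHM17}.

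\begin{corollary}\label{Relax}
Let $L$ satisfy \eqref{Growth} and let $\cB$ be a Lebesgue basis. Then $\mathcal Q_\mu L(\xi)(x):=\lim_{Q\to x}\cH^QL(\xi)$ defines an integrand which does not depend on $\cB$, and
$$
\overline E(u,A)=\int_A\mathcal Q_\mu L(\nabla u)\,d\mu
$$
for all $u\in W^m$ and $A\in\cO(\Omega)$. Moreover, $E(\cdot,A)$ is $L^p_\mu$-lower semicontinuous on $W^m$ for all $A$ if and only if $\mathcal Q_\mu L=L$.
\end{corollary}

\subsection{Optimality}
Balls are not always a Lebesgue basis: by a theorem of Preiss \cite{Pr}, the density theorem fails for some Gaussian measure on a Hilbert space. So, by Theorem \ref{Main}(d), they cannot be used on every space. Three other features of our statements are also necessary.

\begin{proposition}\label{Counter}
\leavevmode
\begin{enumerate}
\item The inequality \eqref{Up} can be strict, even on an interval with the Lebesgue measure and the usual derivative.
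\item In \eqref{Cell} the upper limit in $t$ cannot be replaced by the lower limit, even if $\{E_t\}_{t>0}$ $\Gamma$-converges.
\item If $\alpha=0$ is allowed in \eqref{Growth}, then $\overline E(u,\cdot)$ need not be a measure.
\end{enumerate}
\end{proposition}

\section{Auxiliary results}

\subsection{Calculus in $W$}

\begin{lemma}\label{Calc}
Let $A\in\cO(\Omega)$.
\begin{enumerate}
\item If $\Phi\in C^\infty(\RR^k)$ has bounded first derivatives and $u\in W^k$, then $\Phi(u)$, with the gradient given by the chain rule, belongs to $W$. It belongs to $W_0(A)$ if $\Phi(0)=0$ and $u\in W_0(A)^k$.
\item If $\varphi\in\cA$ and $u\in W$, then $\varphi u$, with the gradient $\varphi\nabla u+u\nabla\varphi$, belongs to $W$. It belongs to $W_0(A)$ if $\varphi=0$ outside $A$.
\item If $f\in\cA$ is constant on $A$, then $\nabla f=0$ on $A$. If $w\in W_0(A)$, then $w=0$ outside $A$ and $\nabla w=0$ outside $\overline A$.
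\item For $\xi\in M^m$ and $\eps>0$ there are finitely many disjoint open sets $A_i\subset A$, maps $u_i\in\cA^m$ and functions $\varphi_i\in\cA$ with $0\le\varphi_i\le\one_{A_i}$, such that
$$
\mu\Big(A\setminus\bigcup_iA_i\Big)+\Big\|\one_A\xi-\sum_i\one_{A_i}\nabla u_i\Big\|_p+\Big\|\one_A\xi-\sum_i\varphi_i\nabla u_i\Big\|_p<\eps .
$$
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
For (a) and (b), approximate $u$ in $W$ and a.e. by elements of $\cA$, and use (G1) and dominated convergence. (The product $u\nabla\varphi$ is defined by continuity, since $|\nabla\varphi|$ is bounded.)

For (c) we may assume that $f=0$ on $A$. Take $\varphi\in\cA$ equal to $1$ on $A^r$ and to $0$ outside $A$. Then $\varphi f=0$, so $\varphi\nabla f+f\nabla\varphi=0$, and $\nabla f=0$ on $A^r$ for every $r>0$. The second assertion follows by applying this to $\Omega\setminus\overline A$.

For (d), by (G3) and linearity, $\one_A\xi$ is approximated by sums $\sum_i\one_{B_i}\nabla u_i$ where $\{B_i\}$ is a finite Borel partition of $A$. Take closed sets $K_i\subset B_i$ with $\mu(B_i\setminus K_i)$ small, and put
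$$
K_i':=(\Omega\setminus A)\cup\bigcup_{j\ne i}K_j,\qquad A_i:=\big\{x:\dist(x,K_i)<\min\{r,\dist(x,K_i')\}\big\}.
$$
The $A_i$ are disjoint open subsets of $A$ which decrease to $K_i$ as $r\to0$. Fix a small $r$. By (G2), $\one_{A_i}$ is a pointwise limit of functions $\varphi_i\in\cA$ with $0\le\varphi_i\le\one_{A_i}$. Dominated convergence gives (d).
\end{proof}

\subsection{A Lusin type theorem}
In $\RR^N$ the next result goes back to Alberti \cite{Al}, as does the idea of applying it to integral functionals (see also \cite{Al2}). Versions for Cheeger's differential and for Radon measures on $\RR^N$ are in \cite{Da} and \cite{MS}. We keep Alberti's iteration. The one-step construction below uses no geometry.

\begin{lemma}\label{Lusin}
Let $A\in\cO(\Omega)$, $\zeta\in M^m$, $0\le h\in L^1_\mu(\Omega)$, $\theta\in\,]0,1]$ and $\delta>0$. There are $w\in W_0(A)^m$ and a Borel set $B\subset A$ such that $|w|\le\delta$, $\nabla w=\zeta$ on $A\setminus B$, and
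$$
\int_Bh\,d\mu\le\theta\int_Ah\,d\mu,\qquad\int_\Omega|\nabla w|^pd\mu\le C\theta^{1-p}\int_A|\zeta|^pd\mu .
$$
\end{lemma}

\begin{proof}[\bf Proof]
Treating each component with $\theta/m$ and $\delta/m$, we may assume that $m=1$. We may also assume that $\one_A\zeta\neq0$. We first show that, for any such data, there are $f\in\cA$ vanishing outside $A$ and a Borel set $B\subset A$ with
\begin{equation}\label{OneStep}
\begin{gathered}
|f|\le\delta,\qquad\int_Bh\,d\mu\le\theta\int_Ah\,d\mu,\\
\|\one_{A\setminus B}(\zeta-\nabla f)\|_p\le\delta,\qquad\|\nabla f\|_p\le9\theta^{\frac1p-1}\|\one_A\zeta\|_p+\delta .
\end{gathered}
\end{equation}
Put $\tau:=\theta/3$. Let $\sigma$ be a smooth $1$-periodic function with $\sigma'=1$ outside $I:=[0,\tau]+\ZZ$ and $|\sigma'|\le2/\tau$. Then $\int_0^1|\sigma'|^p\le3^p\tau^{1-p}$. Lemma \ref{Calc}(d) gives an approximation $\zeta'=\sum_i\varphi_i\nabla u_i$ of $\one_A\zeta$. For $\eps>0$ and $s\in[0,1]$ set
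$$
f_s:=\eps\sum_i\varphi_i\,\sigma\Big(\frac{u_i}\eps+s\Big),\qquad\zeta_s:=\sum_i\varphi_i\,\sigma'\Big(\frac{u_i}\eps+s\Big)\nabla u_i,
$$
and $B_s:=\bigcup_i\{x\in A_i:u_i(x)/\eps+s\in I\}$. Then $\zeta_s=\zeta'$ on $A\setminus B_s$, and $\sup|f_s|$ and $\|\nabla f_s-\zeta_s\|_p$ are $O(\eps)$ uniformly in $s$. As the $A_i$ are disjoint, Fubini's theorem gives
$$
\int_0^1\int_{B_s}h\,d\mu\,ds\le\tau\int_Ah\,d\mu,\qquad\int_0^1\|\zeta_s\|_p^p\,ds\le3^p\tau^{1-p}\|\zeta'\|_p^p .
$$
By Markov's inequality there is $s$ for which both $\int_{B_s}h\,d\mu\le\theta\int_Ah\,d\mu$ and $\|\zeta_s\|^p_p\le9^p\theta^{1-p}\|\zeta'\|^p_p$. Taking $\zeta'$ close to $\one_A\zeta$, and then $\eps$ small, we get \eqref{OneStep}.

Now let $\theta_j:=2^{-j-1}\theta$ and $\delta_j>0$ for $j\ge0$. Starting from $\zeta_0:=\zeta$, apply \eqref{OneStep} to $(\zeta_j,\theta_j,\delta_j)$ to get $(f_j,B_j)$, and put $\zeta_{j+1}:=\one_{A\setminus B_j}(\zeta_j-\nabla f_j)$. For $j\ge1$ we have $\|\zeta_j\|_p\le\delta_{j-1}$, hence $\|\nabla f_j\|_p\le9\delta_{j-1}/\theta_j+\delta_j$. If the $\delta_j$ are small enough, $w:=\sum_jf_j$ converges in $W_0(A)$, with $|w|\le\delta$ and $\|\nabla w\|_p\le19\theta^{1/p-1}\|\one_A\zeta\|_p$. Let $B:=\bigcup_jB_j$. On $A\setminus B$ we have $\zeta-\sum_{i\le j}\nabla f_i=\zeta_{j+1}$, which tends to $0$. So $\nabla w=\zeta$ there.
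\end{proof}

For an integrand $L$, $\xi\in M^m$, $A\in\cO(\Omega)$ and $\delta>0$ we set $\nu_\xi:=(a+\beta|\xi|^p)\mu$ and
\begin{align*}
D_L(\xi,A)&:=\inf\left\{\int_AL(\xi+\nabla v)\,d\mu:v\in W_0(A)^m\right\},\\
J^\delta_L(\xi,A)&:=\inf\left\{\int_AL(\xi+\nabla v)\,d\mu:v\in W^m,\ \|v\|_p<\delta\right\}.
\end{align*}
These infima are continuous in $\xi$ even if $L$ is not.

\begin{lemma}\label{Equi}
Let $L$ satisfy \eqref{Growth} and let $S$ be $D_L$ or $J^\delta_L$. For all $\xi,\eta\in M^m$, $A\in\cO(\Omega)$ and $\theta\in\,]0,1]$,
\begin{equation}\label{EquiEq}
|S(\eta,A)-S(\xi,A)|\le C\theta\int_A(a+|\xi|^p)\,d\mu+C\theta^{1-p}\int_A|\xi-\eta|^pd\mu .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Let $v$ be admissible for $S(\xi,A)$. Since $0$ is admissible, we may assume that $\int_AL(\xi+\nabla v)\,d\mu\le\nu_\xi(A)$. By coercivity, $h:=a+|\xi+\nabla v|^p$ then satisfies $\int_Ah\,d\mu\le C\int_A(a+|\xi|^p)\,d\mu$. Apply Lemma \ref{Lusin} to $h$ and $\zeta:=\xi-\eta$, with $w$ so small that $v+w$ is admissible. By locality, $L(\eta+\nabla v+\nabla w)=L(\xi+\nabla v)$ on $A\setminus B$. On $B$ we have
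$$
L(\eta+\nabla v+\nabla w)\le C\big(h+|\zeta|^p+|\nabla w|^p\big).
$$
Integrating, we bound $S(\eta,A)-S(\xi,A)$ as required. For the opposite bound, exchange $\xi$ and $\eta$ and use $|\eta|^p\le C(|\xi|^p+|\xi-\eta|^p)$.
\end{proof}

\subsection{A substitute for the Sobolev inequality}
Let $M_0:=\{\zeta\in M:(0,\zeta)\in W\}$. This closed subspace is stable under multiplication by $\cA$. By (G2) and dominated convergence it is stable under multiplication by indicators of closed sets, hence of Borel sets, hence by $L^\infty_\mu(\Omega)$. The class of Borel sets $B$ with $\one_BM\subset M_0$ is stable under countable unions. So it has a largest element up to null sets, which we denote by $Z$. (If $\nabla$ is closable, $Z$ is the set on which all gradients vanish.)

\begin{lemma}\label{Small}
For each $k$, let $\{Q_{k,i}\}_i$ be a finite family of nonempty open sets, not necessarily disjoint, with $\mu(\partial Q_{k,i})=0$ and ${\rm diam}(Q_{k,i})\le r_k$, where $r_k\to0$. Let $w_{k,i}\in W_0(Q_{k,i})^m$, and assume that
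$$
R:=\sup_k\Big(\sum_i\mu(Q_{k,i})+\Big\|\sum_i|\nabla w_{k,i}|\Big\|_p\Big)<\infty .
$$
Then $\sum_iw_{k,i}\to0$ in measure on $\Omega\setminus Z$.
\end{lemma}

\begin{proof}[\bf Proof]
Put
$$
\psi_{k,i}:=\frac{|w_{k,i}|^2}{1+|w_{k,i}|^2},\qquad\chi_k:=\sum_i\psi_{k,i},\qquad h_k:=\frac{\chi_k}{1+\chi_k}.
$$
Then $|\nabla\psi_{k,i}|\le|\nabla w_{k,i}|$, and $\psi_{k,i}$ and $\nabla\psi_{k,i}$ vanish a.e. outside $Q_{k,i}$. Let $h\geq0$ be the weak limit in $L^2_\mu$ of a subsequence of $\{h_k\}$, not relabeled. Fix $f\in\cA$ and points $x_{k,i}\in Q_{k,i}$, and set
$$
g_k:=\frac1{1+\chi_k}\sum_i\psi_{k,i}\big(f-f(x_{k,i})\big).
$$
This is a smooth function of the bounded functions $f$ and $\psi_{k,i}\ge0$. By Lemma \ref{Calc}(a), $g_k\in W$ and
$$
\nabla g_k=h_k\nabla f+\frac1{1+\chi_k}\sum_i\big(f-f(x_{k,i})-g_k\big)\nabla\psi_{k,i}.
$$
Therefore $|g_k|\le r_k{\rm Lip}(f)$ and $\|\nabla g_k-h_k\nabla f\|_p\le2Rr_k{\rm Lip}(f)$. By Mazur's lemma, some convex combinations of the tails of $\{h_k\}$ converge to $h$ in $L^2_\mu$, and so in $L^p_\mu$ because $0\le h_k\le1$. The same combinations of the $g_k$ converge in $W$ to $(0,h\nabla f)$.

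Thus $h\nabla f\in M_0$ for all $f\in\cA$. It follows that $\one_{\{h>1/j\}}\nabla f\in M_0$ for all $j$, and by (G3) that $\one_{\{h>0\}}M\subset M_0$. So $h=0$ a.e. outside $Z$. This holds for every weak cluster point $h$, hence $\int_{\Omega\setminus Z}h_k\,d\mu\to0$, and $\chi_k\to0$ in measure on $\Omega\setminus Z$.

Finally, where $\chi_k\le\eps^2/(1+\eps^2)$ we have $|\sum_iw_{k,i}|\le\eps\sum_i\one_{Q_{k,i}}$. By Markov's inequality, for all $c,\eps>0$,
$$
\limsup_{k\to\infty}\mu\Big(\Big\{\Big|\sum_iw_{k,i}\Big|>c\Big\}\setminus Z\Big)\le\frac{R\eps}c .
$$
We conclude by letting $\eps\to0$.
\end{proof}

\subsection{Differentiation bases}

\begin{proof}[\bf Proof of Proposition \ref{Bases}]
For balls, $\cB_r(x)$ consists of the $Q_\rho(x)$ with $\rho<r$ admissible. The mean of $g$ on $Q_\rho(x)$ is left continuous in $\rho$, so $g_r^*(x)$ is the supremum of these means over rational $\rho<r$. Each of them is a quotient of lower semicontinuous functions of $x$. Hence $g_r^*$ is Borel.

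For each $k\ge1$, cover $\Omega$ by countably many balls $B_j$ with radius less than $1/k$ and null boundary. The sets $B_j\setminus\bigcup_{i<j}\overline B_i$ are open and disjoint, have null boundary, and cover almost all of $\Omega$. Take the common refinement of the first $k$ of these families and discard its null cells. For a.e. $x$, let $P_k(x)$ be the cell containing $x$, and set $\cB(x):=\{P_k(x):k\ge1\}$. This is a basis, as there are countably many cells. Up to a null set, each open set is the union of the cells it contains. So the cells generate the Borel sets modulo null sets, and $\cB$ is a Lebesgue basis by the martingale convergence theorem.
\end{proof}

The following form of Banach's continuity principle will replace covering theorems.

\begin{lemma}\label{Max}
Let $\cB$ be a Lebesgue basis and $\gamma>0$. There is $\delta>0$ such that $\mu(\{g^*_\delta>1\})\le\gamma$ whenever $g\ge0$ and $\int_\Omega g\,d\mu\le\delta$.
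\end{lemma}

\begin{proof}[\bf Proof]
Otherwise there are $g_k\ge0$ with $\int_\Omega g_k\,d\mu\le2^{-k}$ such that the sets $\{(g_k)^*_{2^{-k}}>1\}$ have measure greater than $\gamma$. The set $B$ of points lying in infinitely many of them has measure at least $\gamma$. For each $j$, differentiating the integral of $\sum_{k\ge j}g_k$ shows that this function is at least $1$ a.e. on $B$. Hence $\gamma\le2^{1-j}$ for all $j$, which is absurd.
\end{proof}

\section{Proof of the $\Gamma$-convergence theorem}

The proof of Theorem \ref{Main} has five steps. In the first four, $\{L_n\}_n$ is a sequence of integrands satisfying \eqref{Growth}. For $\xi\in M^m$ and $A\in\cO(\Omega)$ we set
$$
F^-(\xi,A):=\sup_{\delta>0}\liminf_{n\to\infty}J^\delta_{L_n}(\xi,A),\qquad F^+(\xi,A):=\sup_{\delta>0}\limsup_{n\to\infty}J^\delta_{L_n}(\xi,A).
$$
By a diagonal argument, $F^-(\xi,A)$ (resp. $F^+(\xi,A)$) is the minimum of the lower (resp. upper) limit of $\int_AL_n(\xi+\nabla v_n)\,d\mu$ over all $v_n\in W^m$ tending to $0$ in $L^p_\mu$. Replacing $v_n$ by $0$ when this lowers the integral, we may assume that these integrals are at most $\nu_\xi(A)$. In particular, $F^\mp(\nabla u,A)$ are the $\Gamma$-limit inf and the $\Gamma$-limit sup at $(u,A)$. We call $\{L_n\}_n$ {\em convergent} if they agree for all $u\in W^m$ and $A\in\cO(\Omega)$. Note that \eqref{EquiEq} holds for $S=F^\pm$.

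\medskip
\paragraph{\bf Step 1: localization}
The set functions $F^\pm(\xi,\cdot)$ are increasing, $0\le F^-\le F^+\le\nu_\xi$, and $F^-(\xi,\cdot)$ is superadditive on disjoint open sets. The other properties we need come from De Giorgi's slicing method, as in \cite[\S4]{AHM17}.

\begin{lemma}\label{Local}
Let $\xi\in M^m$ and $A,B\in\cO(\Omega)$.
\begin{enumerate}
\item If $A\subset B$, then $F^\pm(\xi,B)\le F^\pm(\xi,A)+\nu_\xi(B\setminus A)$.
\item $F^+(\xi,A\cup B)\le F^+(\xi,A)+F^+(\xi,B)$.
\item There are $z_n\in W_0(A)^m$ with $z_n\to0$ in $L^p_\mu$ and $\limsup_n\int_AL_n(\xi+\nabla z_n)\,d\mu\le F^+(\xi,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Let $V\in\cO(\Omega)$ and $r>0$. Let $v_n,w_n\in W^m$ tend to $0$ in $L^p_\mu$, and suppose that
$$
e_n:=\int_AL_n(\xi+\nabla v_n)\,d\mu+\int_VL_n(\xi+\nabla w_n)\,d\mu
$$
is bounded. We claim that there are $\varphi_n\in\cA$ with $0\le\varphi_n\le\one_A$ such that $z_n:=\varphi_nv_n+(1-\varphi_n)w_n$ satisfies
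\begin{equation}\label{Fund}
\int_{A^r\cup V}L_n(\xi+\nabla z_n)\,d\mu\le e_n+o(1).
\end{equation}
Fix $q\ge1$ and $0<r_1<\dots<r_{2q}<r$. For $i\le q$, take $\psi_i\in\cA$ with values in $[0,1]$, equal to $1$ where $\dist(\cdot,A^r)\le r_{2i-1}$ and to $0$ where $\dist(\cdot,A^r)\ge r_{2i}$. The sets $S_i:=V\cap\{r_{2i-1}\le\dist(\cdot,A^r)\le r_{2i}\}$ are disjoint and contained in $A\cap V$. By Lemma \ref{Calc}, with $\varphi_n=\psi_i$ the left-hand side of \eqref{Fund} is at most
$$
e_n+C\int_{S_i}\big(a+|\xi+\nabla v_n|^p+|\xi+\nabla w_n|^p\big)d\mu+C\int_\Omega|\nabla\psi_i|^p|v_n-w_n|^pd\mu .
$$
The last term tends to $0$. By coercivity, for some $i=i(n)$ the middle term is at most $C(e_n+\int_\Omega a\,d\mu)/q$. Letting $q\to\infty$ slowly with $n$ proves the claim.

For (a), take $V:=B\setminus\overline{A^{2r}}$, $w_n:=0$ and $v_n$ optimal for $F^\pm(\xi,A)$. Then $A^r\cup V=B$, so $F^\pm(\xi,B)\le F^\pm(\xi,A)+\nu_\xi(B\setminus A^{2r})$, and we let $r\to0$. When $B=A$ this construction gives $z_n\in W_0(A)^m$, and (c) follows by letting $r\to0$ slowly with $n$. Finally, \eqref{Fund} with $V:=B$ gives $F^+(\xi,A^r\cup B)\le F^+(\xi,A)+F^+(\xi,B)$. Using (a) and letting $r\to0$, we obtain (b).
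\end{proof}

\paragraph{\bf Step 2: compactness and integral representation}

\begin{lemma}\label{Rep}
The sequence $\{L_n\}_n$ has a convergent subsequence. If it is convergent, there is an integrand $L_\infty$ satisfying \eqref{Lip} such that
\begin{gather}
F^-(\xi,A)=F^+(\xi,A)=\int_AL_\infty(\xi)\,d\mu,\label{RepEq}\\
|L_\infty(\eta)-L_\infty(\xi)|\le C\theta(a+|\xi|^p)+C\theta^{1-p}|\xi-\eta|^p\label{Theta}
\end{gather}
for all $\xi,\eta\in M^m$, $A\in\cO(\Omega)$ and $\theta\in\,]0,1]$. Two integrands which agree on $\{\nabla u:u\in W^m\}$ are equal.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\mathcal U$ be a countable base of $\Omega$ which is stable under finite unions. On a separable metric space every sequence of functions has a $\Gamma$-convergent subsequence \cite[Theorem 8.5]{DM}. We apply this, for each $U\in\mathcal U$, to the functions
$$
L^p_\mu(\Omega;\RR^m)\ni f\mapsto\inf\left\{\int_UL_n(\nabla u)\,d\mu:u\in W^m\hbox{ has first component }f\right\}.
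$$
Along a diagonal subsequence, $F^-(\nabla u,U)=F^+(\nabla u,U)$ for all $u\in W^m$ and $U\in\mathcal U$. Every open set is an increasing union of elements of $\mathcal U$, so this subsequence is convergent by Lemma \ref{Local}(a).

Assume now that $\{L_n\}_n$ is convergent. Given $\xi$, $A$ and $\eps$, take $A_i$ and $u_i$ from Lemma \ref{Calc}(d). By Lemma \ref{Local} and the superadditivity of $F^-$,
$$
F^+(\xi,A)-F^-(\xi,A)\le\nu_\xi\Big(A\setminus\bigcup_iA_i\Big)+\sum_i\big(F^+(\xi,A_i)-F^-(\xi,A_i)\big).
$$
As $F^+(\nabla u_i,A_i)=F^-(\nabla u_i,A_i)$, \eqref{EquiEq} bounds the last sum by $C\theta\nu_\xi(A)+C\theta^{1-p}\eps^p$. Letting $\eps\to0$ and then $\theta\to0$, we get $F^+=F^-=:F$.

By Lemma \ref{Local}(a)-(b), $F(\xi,\cdot)$ is countably subadditive on $\cO(\Omega)$. So $B\mapsto\inf\{F(\xi,A):B\subset A\in\cO(\Omega)\}$ is an outer measure extending it. By superadditivity this outer measure is additive on sets at positive distance, and so it is a Borel measure by Carath\'eodory's criterion. It is bounded by $\nu_\xi$. We define $L_\infty(\xi)$ as its density with respect to $\mu$, which gives \eqref{RepEq} and the first part of \eqref{Lip}.

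By outer regularity, \eqref{EquiEq} for $F$ passes from open sets to Borel sets. Hence, for given $\xi$ and $\eta$, \eqref{Theta} holds a.e., simultaneously for all rational $\theta$ and so for all $\theta$. Where $|\xi-\eta|=0$ we let $\theta\to0$, and see that $L_\infty$ is local. Elsewhere we take $\theta=\frac12|\xi-\eta|(a+|\xi|^p+|\eta|^p)^{-1/p}$ and obtain \eqref{Lip}.

The last assertion follows from locality: by Lemma \ref{Lusin}, each $\xi\in M^m$ agrees with a gradient outside a set of arbitrarily small measure.
\end{proof}

A constant sequence is convergent. So each $L_n$ has a relaxed integrand $\overline L_n$, which satisfies \eqref{Lip}, \eqref{Theta} and
\begin{equation}\label{Bar}
\int_A\overline L_n(\xi)\,d\mu=\sup_{\delta>0}J^\delta_{L_n}(\xi,A),\qquad0\le\overline L_n\le L_n .
\end{equation}
It need not be coercive.

In Steps 3 and 4 we assume that $\{L_n\}_n$ is convergent. We fix a Lebesgue basis $\cB$ and $\xi\in M^m$, we set
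$$
\ell:=L_\infty(\xi),\qquad\overline D(Q):=\limsup_{n\to\infty}D_{L_n}(\xi,Q),
$$
and we prove that, for a.e. $x$,
\begin{equation}\label{Goal}
\liminf_{Q\to x}\frac{\overline D(Q)}{\mu(Q)}\ge\ell(x).
\end{equation}

\paragraph{\bf Step 3: the lower bound on $Z$}
If $\zeta\in M_0^m$ then $J^\delta_{L_n}(\xi+\zeta,\cdot)=J^\delta_{L_n}(\xi,\cdot)$, so $\overline L_n(\xi+\zeta)=\overline L_n(\xi)$. Taking $\zeta=\one_Z(\eta-\xi)$ and using locality, we find that $\overline L_n(\eta)=\overline L_n(\xi)$ on $Z$ for all $\eta\in M^m$. Therefore
$$
D_{L_n}(\xi,Q)\ge\int_{Q\cap Z}\overline L_n(\xi)\,d\mu .
$$
The functions $\overline L_n(\xi)$ are dominated, so a subsequence converges weakly in $L^1_\mu$ to some $\ell'$. By \eqref{Bar}, $F^-(\xi,A)\le\int_A\ell'd\mu$ for all open $A$, hence $\ell\le\ell'$. Thus $\overline D(Q)\ge\int_Q\one_Z\ell\,d\mu$ for all $Q$, and \eqref{Goal} holds a.e. on $Z$.

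\medskip
\paragraph{\bf Step 4: the lower bound outside $Z$}
We begin with a consequence of the usual truncation argument.

\begin{lemma}\label{Lsc}
Let $n_k\to\infty$, and let $y_k\in W^m$ tend to $0$ in measure with $\sup_k\|\nabla y_k\|_p<\infty$. Then
$$
\int_\Omega\ell\,d\mu\le\liminf_{k\to\infty}\int_\Omega\overline L_{n_k}(\xi+\nabla y_k)\,d\mu .
$$
\end{lemma}

\begin{proof}[\bf Proof]
Take $\psi\in C^\infty(\RR^m)$ with $\psi(y)=1$ for $|y|\le1$ and $\psi(y)=0$ for $|y|\ge2$. The maps $T_j(y):=\psi(2^{-j}y)y$ have uniformly bounded derivatives. So, for $j\ge1$,
$$
\overline L_{n_k}(\xi+\nabla T_j(y_k))\le\overline L_{n_k}(\xi+\nabla y_k)+C(a+|\xi|^p)\one_{\{|y_k|>1\}}+C|\nabla y_k|^p\one_{\{2^j<|y_k|<2^{j+1}\}}.
$$
The integral of the second term on the right tends to $0$. Given $q$, choose $j_k\in\{1,\dots,q\}$ for which the integral of the third is at most $C\|\nabla y_k\|_p^p/q$. The maps $v_k:=T_{j_k}(y_k)$ are uniformly bounded and tend to $0$ in measure, hence in $L^p_\mu$. For every $\delta>0$ and $k$ large, \eqref{Bar} gives
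$$
J^{2\delta}_{L_{n_k}}(\xi,\Omega)\le J^\delta_{L_{n_k}}(\xi+\nabla v_k,\Omega)\le\int_\Omega\overline L_{n_k}(\xi+\nabla v_k)\,d\mu .
$$
Let $k\to\infty$, $\delta\to0$ and $q\to\infty$, in this order.
\end{proof}

\begin{lemma}\label{OffZ}
The inequality \eqref{Goal} holds for a.e. $x\in\Omega\setminus Z$.
\end{lemma}

\begin{proof}[\bf Proof]
Suppose not, and put $b:=a+|\xi|^p$. Up to a null set, $\Omega\setminus Z$ is a countable union of closed sets. Moreover the means of $\ell$ and $b$ converge a.e. So there are $\lambda,\Lambda>0$, a closed set $\Sigma\subset\Omega\setminus Z$ and a set $S\subset\Sigma$ with $\mu^*(S)>0$ such that, for all $x\in S$ and $r>0$, some $Q\in\cB_r(x)$ satisfies
$$
\overline D(Q)<\int_Q(\ell-\lambda)\,d\mu,\qquad\int_Qb\,d\mu\le\Lambda\mu(Q).
$$
We call such a set $Q$ {\em good}. For $Q$ good and all large $n$, choose $w_n^Q\in W_0(Q)^m$ with
\begin{equation}\label{Good}
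\int_QL_n(\xi+\nabla w_n^Q)\,d\mu\le\int_Q(\ell-\lambda)\,d\mu .
\end{equation}
As $\ell\le Cb$, coercivity gives
\begin{equation}\label{GoodBound}
\int_Q\big(b+|\xi+\nabla w_n^Q|^p+|\nabla w_n^Q|^p\big)d\mu\le C\Lambda\mu(Q).
\end{equation}
Note that $\nabla w_n^Q=0$ a.e. outside $Q$, since $\mu(\partial Q)=0$.

\smallskip
{\em Admissible lists.} To a finite list $Q_1,\dots,Q_j$ of good sets we associate, for $n$ large,
$$
U:=\bigcup_iQ_i,\quad s:=\sum_i\mu(Q_i),\quad v_n:=\sum_iw_n^{Q_i},\quad g_n:=\Big(\sum_i|\nabla w_n^{Q_i}|\Big)^p+b\one_U .
$$
Let $K>0$ be a constant, to be fixed shortly. The list is {\em admissible along} an infinite set $I\subset\NN$ if, for all $n\in I$,
\begin{equation}\label{Adm}
\int_\Omega g_n\,d\mu\le Ks,\qquad\int_U\overline L_n(\xi+\nabla v_n)\,d\mu\le\int_U\ell\,d\mu-\frac\lambda2s .
\end{equation}
The empty list is admissible along $\NN$. We claim that $K$ and $\eps\in\,]0,1]$ can be chosen, depending only on $\lambda,\Lambda,m,p,\alpha,\beta$, so that the following holds. If a list is admissible along $I$, if $Q$ is good, and if
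\begin{equation}\label{Overlap}
\int_Qg_n\,d\mu\le\eps\mu(Q)
\end{equation}
for infinitely many $n\in I$, then the list extended by $Q$ is admissible along the set of all sufficiently large such $n$.

Indeed, the function $g_n$ is unchanged outside $Q$. On $Q$ the new function is at most $2^p(g_n+|\nabla w_n^Q|^p)+b$, whose integral is at most $C(1+\Lambda)\mu(Q)$ by \eqref{GoodBound} and \eqref{Overlap}. This fixes $K:=C(1+\Lambda)$. Next, by \eqref{Theta} for $\overline L_n$, the inequality $\overline L_n\le L_n$, \eqref{Good}, \eqref{GoodBound} and \eqref{Overlap},
$$
\int_Q\overline L_n(\xi+\nabla w_n^Q+\nabla v_n)\,d\mu\le\int_Q\ell\,d\mu+\big(-\lambda+C\Lambda\theta+C\theta^{1-p}\eps\big)\mu(Q).
$$
On $U\setminus Q$ the same integrand equals $\overline L_n(\xi+\nabla v_n)$. As $\overline L_n\geq0$, its integral there is bounded by \eqref{Adm}. Also,
$$
\int_U\ell\,d\mu+\int_Q\ell\,d\mu-\int_{U\cup Q}\ell\,d\mu\le C\int_{U\cap Q}b\,d\mu\le C\eps\mu(Q).
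$$
Adding up, we get
$$
\int_{U\cup Q}\overline L_n(\xi+\nabla w_n^Q+\nabla v_n)\,d\mu\le\int_{U\cup Q}\ell\,d\mu-\frac\lambda2s+\big(-\lambda+C\Lambda\theta+C\theta^{1-p}\eps\big)\mu(Q).
$$
The claim follows by choosing $\theta$ with $C\Lambda\theta\le\lambda/4$, and then $\eps$ with $C\theta^{1-p}\eps\le\lambda/4$.

\smallskip
{\em Selection.} Let $\delta$ be given by Lemma \ref{Max} for $\gamma:=\mu^*(S)/2$, and put $s_0:=\eps\delta/K$. Fix $r\in\,]0,\delta[$. Let $S_\kappa$ be the set of $x\in S$ for which $\cB_r(x)$ contains a good set of measure at least $\kappa$. These sets increase to $S$ as $\kappa\downarrow0$. Since $\mu^*$ is continuous along increasing sequences, we can fix $\kappa>0$ with $\mu^*(S_\kappa)>\gamma$.

Consider a list which is admissible along $I$ and has $s\le s_0$. For $n\in I$ we have $\int_\Omega g_n\,d\mu\le\eps\delta$, so $\mu(\{(g_n)^*_\delta>\eps\})\le\gamma$. By Fatou's lemma, the set of $x$ such that $(g_n)^*_\delta(x)>\eps$ for all large $n\in I$ has measure at most $\gamma$. It therefore misses some $x\in S_\kappa$. A good set $Q\in\cB_r(x)$ with $\mu(Q)\ge\kappa$ then satisfies \eqref{Overlap} for infinitely many $n\in I$, and we add it to the list.

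Each addition increases $s$ by at least $\kappa$. Starting from the empty list, we reach after finitely many additions a list, admissible along some $I$, with
$$
s_0<s\le s_0+\mu(\Omega).
$$
Its sets have diameter at most $2r$ and lie in $\{\dist(\cdot,\Sigma)<r\}$. The essential point is that $s_0$ does not depend on $r$.

\smallskip
{\em Contradiction.} For this list let $V:=\Omega\setminus\overline U$, and let $z_n\in W_0(V)^m$ be given by Lemma \ref{Local}(c). Since $\mu(\partial U)=0$, the set $U\cup V$ has full measure. Moreover $\nabla z_n=0$ on $U$ and $\nabla v_n=0$ on $V$. Choose $n=n(r)\in I$ so large that $n>1/r$, $\|z_n\|_p<r$ and
$$
\int_VL_n(\xi+\nabla z_n)\,d\mu\le\int_V\ell\,d\mu+\frac{\lambda s_0}4 .
$$
By \eqref{Adm}, the map $y_r:=v_{n(r)}+z_{n(r)}$ satisfies
\begin{equation}\label{Gain}
\int_\Omega\overline L_{n(r)}(\xi+\nabla y_r)\,d\mu\le\int_\Omega\ell\,d\mu-\frac{\lambda s_0}4 .
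\end{equation}
The norms $\|\nabla y_r\|_p$ are bounded independently of $r$, by the first inequality in \eqref{Adm} on $U$ and by the coercivity of $L_n$ on $V$.

Let $r\to0$ along a sequence. The bounds on $s$ and on $\int_\Omega g_n\,d\mu$ allow us to apply Lemma \ref{Small}, so $v_{n(r)}\to0$ in measure on $\Omega\setminus Z$. On $Z$, the map $v_{n(r)}$ vanishes outside $Z\cap\{\dist(\cdot,\Sigma)<r\}$. The measure of this set tends to $0$, because $\Sigma$ is closed and disjoint from $Z$. Hence $y_r\to0$ in measure on $\Omega$, and \eqref{Gain} contradicts Lemma \ref{Lsc}.
\end{proof}

\paragraph{\bf Step 5: end of the proof}
We return to the family $\{L_t\}_{t>0}$. Assertion (a) of Theorem \ref{Main} is contained in Lemma \ref{Rep}.

For (b), fix $u$ and $A$ and write $J^\delta_t:=J^\delta_{L_t}(\nabla u,A)$. The $\Gamma$-limit inf and the $\Gamma$-limit sup are $e^-:=\sup_\delta\liminf_tJ_t^\delta$ and $e^+:=\sup_\delta\limsup_tJ_t^\delta$. Clearly $e^-\le\int_AL(\nabla u)\,d\mu\le e^+$ for all $L\in\cL$. Choose $t_k\ge k$ with $J^{1/k}_{t_k}\le e^-+1/k$. A convergent subsequence of $\{L_{t_k}\}_k$ gives $L\in\cL$ with $\int_AL(\nabla u)\,d\mu\le e^-$. Similarly, for fixed $\delta$, a sequence realizing $\limsup_tJ^\delta_t$ gives $L\in\cL$ with $\int_AL(\nabla u)\,d\mu\ge\limsup_tJ_t^\delta$. This proves (b).

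For (c), if $\{L_{t_n}\}_n$ is convergent with limit integrand $L$, Lemma \ref{Local}(c) gives $\limsup_nD_{L_{t_n}}(\xi,Q)\le\int_QL(\xi)\,d\mu$. Since $\limsup_tD_{L_t}(\xi,Q)$ is attained along some convergent sequence, we deduce that
\begin{equation}\label{Easy}
\limsup_{t\to\infty}\cH^QL_t(\xi)\le\mint_Q\widehat L(\xi)\,d\mu,\qquad\liminf_{t\to\infty}\cH^QL_t(\xi)\le\mint_QL(\xi)\,d\mu\quad(L\in\cL).
\end{equation}
The first inequality gives $\limsup_{Q\to x}\limsup_t\cH^QL_t(\xi)\le\widehat L(\xi)(x)$ a.e. On the other hand, \eqref{Goal} gives $\liminf_{Q\to x}\limsup_t\cH^QL_t(\xi)\ge L(\xi)(x)$ a.e., for each $L\in\cL$. As $\widehat L(\xi)$ is the supremum of countably many of the $L(\xi)$, \eqref{Cell} follows.

For (d), if $L_t(\xi)=g+|\xi|^p$, then $\cH^QL_t(0)$ is the mean of $g$ on $Q$ and $\widehat L(0)=g$. So \eqref{Cell} with $\xi=0$ is the differentiation theorem for $g$. \qed

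\section{Proof of the corollaries and counterexamples}

\begin{proof}[\bf Proof of Corollaries \ref{Criterion} and \ref{Relax}]
By Theorem \ref{Main}(b) and the last assertion of Lemma \ref{Rep}, $\{E_t\}_{t>0}$ $\Gamma$-converges if and only if $\cL$ has a single element, which is then $\widehat L$. In that case Theorem \ref{Main}(c), applied to any sequence $t_n\to\infty$, gives the same function $\widehat L(\xi)$. Conversely, applied to a convergent sequence with limit integrand $L$, it gives $L(\xi)$. This proves Corollary \ref{Criterion}(a). Under the condition in (b), \eqref{Cell} and the second inequality in \eqref{Easy} give $\widehat L(\xi)\le L(\xi)$ for all $L\in\cL$, so $\cL=\{\widehat L\}$.

For a constant family, $\cL=\{\overline L\}$ and \eqref{Cell} reads $\mathcal Q_\mu L=\overline L$. Lower semicontinuity for all $A$ means that $\overline L$ and $L$ agree on gradients. By Lemma \ref{Rep} this is equivalent to $\overline L=L$.
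\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Finite}]
Let $x$ be a point at which the means of $a$ converge to $a(x)<\infty$. By Lemma \ref{Equi}, for small $\rho$ and all $t$, $\xi$, $\eta$, $\theta$,
$$
|\cH^\rho_\mu L_t(x,\eta)-\cH^\rho_\mu L_t(x,\xi)|\le C\theta\big(1+a(x)+|\xi|^p\big)+C\theta^{1-p}|\xi-\eta|^p .
$$
So these functions of $\xi\in\MM$ are equicontinuous. By \eqref{Cell}, outside a null set the limit $\widehat L(x,\xi)$ exists and equals $\widehat L(\xi P)(x)$ for all rational matrices $\xi$. It therefore exists for all $\xi$, and it is a Carath\'eodory function.

The map $\widehat L$ inherits \eqref{Lip} from the elements of $\cL$, and in particular it is local. Let $\xi_k:\Omega\to\MM$ be simple functions with rational values converging a.e. to $\nabla u$. Then $\xi_kP\to\nabla u$ a.e., and $\widehat L(x,\xi_k(x))=\widehat L(\xi_kP)(x)$ a.e. by locality. In the limit, $\widehat L(x,\nabla u(x))=\widehat L(\nabla u)(x)$ a.e. The same argument, starting from the second inequality in \eqref{Easy}, shows that for each $L\in\cL$,
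$$
\limsup_{\rho\to0}\liminf_{t\to\infty}\cH^\rho_\mu L_t(x,\nabla u(x))\le L(\nabla u)(x)\quad\hbox{a.e.}
$$
Now \eqref{Low}, \eqref{Up} and the case of equality follow from Theorem \ref{Main}(b). Finally, let $\nu$ be a finite Borel measure majorizing the $\Gamma$-limit sup on open sets. By outer regularity $\nu\ge L(\nabla u)\mu$ for all $L\in\cL$, and so $\nu\ge\widehat L(\nabla u)\mu$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Counter}]
In the three examples $\mu$ is the Lebesgue measure.

(a) Let $\Omega=\,]-1,1[$ and $m=1$. Let $L_t(x,\xi):=|\xi|^p+\one_{]0,1[}(x)$ if the integer part of $t$ is even, and $L_t(x,\xi):=|\xi|^p+\one_{]-1,0[}(x)$ otherwise. Then $E_t(u,\Omega)=1+\int_\Omega|u'|^pd\mu$ for all $t$, so the $\Gamma$-limit sup at $(0,\Omega)$ is $1$. But $\widehat L(x,0)=1$ for $x\neq0$, and the right-hand side of \eqref{Up} is $2$. (The $\Gamma$-limit sup is not superadditive here, contrary to what is used in \cite[Lemma 4.1]{AHM17}.)

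(b) Let $\Omega=\,]0,1[^2$, $m=1$, $p=2$, and $\nabla:=\partial_1$ on smooth functions. Fix a nonzero smooth function $\psi$, compactly supported in the unit disc, with $|\partial_1\psi|\le1$. For a disc $Q\subset\Omega$ of center $x$ and radius $\rho$ put $\psi_Q(y):=\rho\psi((y-x)/\rho)$. Let $\{Q_n\}_n$ be a sequence of such discs whose centers and radii are dense among all of them, and set
$$
L_n(y,\xi):=\xi^2-2\sin(ny_2)\,\partial_1\psi_{Q_n}(y)\,\xi+2 .
$$
Then $\xi^2/2\le L_n\le3+2\xi^2$. Suppose that $u_n\to u$ in $L^2$ with $\partial_1u_n$ bounded in $L^2(A)$. Integrating by parts against test functions, we see that $\sin(ny_2)\partial_1u_n\rightharpoonup0$ in $L^2(A)$. The functions $\partial_1\psi_Q$ form a relatively compact subset of $L^2$, so the integral over $A$ of the linear term tends to $0$. Hence the $\Gamma$-limit exists and has integrand $\xi^2+2$.

Now let $Q\subset\Omega$ be any disc. Along a subsequence, $Q_n\subset Q$ and $Q_n$ tends to $Q$. Testing with $w=\sin(ny_2)\psi_{Q_n}$ gives
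$$
\liminf_{n\to\infty}\cH^QL_n(0)\le2-\frac1{2\pi}\int_{\RR^2}|\partial_1\psi|^2dy .
$$
The right-hand side does not depend on $Q$ and is less than $2=\widehat L(0)$.

(c) Let $\Omega=\RR^2/\ZZ^2$ with the usual gradient, $m=p=2$ and $L(\xi):=\max\{1-\det\xi,0\}$. Since $\int_\Omega\det\nabla u\,d\mu=0$ for all $u\in W^2$, we have $\overline E(0,\Omega)=1$. Let $A$ be a strip $\{c<y_1<c+2/3\}$, and let $\varphi$ be smooth and $1$-periodic with $\varphi\varphi'\ge1$ on $[c,c+2/3]$. The maps
$$
u_n(y):=n^{-1/2}\varphi(y_1)\big(\cos(2\pi ny_2),\sin(2\pi ny_2)\big)
$$
tend uniformly to $0$, and $\det\nabla u_n=2\pi\varphi\varphi'\ge1$ on $A$. So $\overline E(0,A)=0$. Two such strips cover $\Omega$, hence $\overline E(0,\cdot)$ is not subadditive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Alberti, A Lusin type theorem for gradients, {\em J. Funct. Anal.} 100 (1991), 110--118.

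\bibitem{Al2} G. Alberti, Integral representation of local functionals, {\em Ann. Mat. Pura Appl.} 165 (1993), 49--86.

\bibitem{AHM15} O. Anza Hafsa and J.-P. Mandallena, On the relaxation of variational integrals in metric Sobolev spaces, {\em Adv. Calc. Var.} 8 (2015); arXiv:1206.6643.

\bibitem{AHM16} O. Anza Hafsa and J.-P. Mandallena, $\Gamma$-limits of functionals determined by their infima, {\em J. Convex Anal.} 23 (2016).

\bibitem{AHM17} O. Anza Hafsa and J.-P. Mandallena, $\Gamma$-convergence of nonconvex integrals in Cheeger-Sobolev spaces and homogenization, {\em Adv. Calc. Var.} 10 (2017); arXiv:1511.09296.

\bibitem{AHM18} O. Anza Hafsa and J.-P. Mandallena, Relaxation of nonconvex unbounded integrals with general growth conditions in Cheeger-Sobolev spaces, {\em Bull. Sci. Math.} 142 (2018); arXiv:1604.05173.

\bibitem{AHM22} O. Anza Hafsa and J.-P. Mandallena, Integral representation and relaxation of local functionals on Cheeger-Sobolev spaces, {\em Nonlinear Anal.} 217 (2022).

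\bibitem{AHM24} O. Anza Hafsa and J.-P. Mandallena, $\Gamma$-convergence of nonconvex unbounded integrals in Cheeger-Sobolev spaces, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} 25 (2024), 77--125.

\bibitem{BBS} G. Bouchitt\'e, G. Buttazzo and P. Seppecher, Energies with respect to a measure and applications to low dimensional structures, {\em Calc. Var. Partial Differential Equations} 5 (1997), 37--54.

\bibitem{BFM} G. Bouchitt\'e, I. Fonseca and L. Mascarenhas, A global method for relaxation, {\em Arch. Rational Mech. Anal.} 145 (1998), 51--98.

\bibitem{BDM} G. Buttazzo and G. Dal Maso, Integral representation and relaxation of local functionals, {\em Nonlinear Anal.} 9 (1985), 515--532.

\bibitem{Ch} J. Cheeger, Differentiability of Lipschitz functions on metric measure spaces, {\em Geom. Funct. Anal.} 9 (1999), 428--517.

\bibitem{DM} G. Dal Maso, {\em An introduction to $\Gamma$-convergence}, Birkh\"auser, Boston, 1993.

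\bibitem{DMM} G. Dal Maso and L. Modica, Integral functionals determined by their minima, {\em Rend. Sem. Mat. Univ. Padova} 76 (1986), 255--267.

\bibitem{Da} G. C. David, Lusin-type theorems for Cheeger derivatives on metric measure spaces, {\em Anal. Geom. Metr. Spaces} 3 (2015), 296--312.

\bibitem{Gi} N. Gigli, Nonsmooth differential geometry, {\em Mem. Amer. Math. Soc.} 251 (2018), no. 1196.

\bibitem{GP} N. Gigli and E. Pasqualetto, Differential structure associated to axiomatic Sobolev spaces, {\em Expo. Math.} 38 (2020), 480--495.

\bibitem{MPS} A. Maione, A. Pinamonti and F. Serra Cassano, $\Gamma$-convergence for functionals depending on vector fields. I. Integral representation and compactness, {\em J. Math. Pures Appl.} 139 (2020); arXiv:1904.06454.

\bibitem{MS} A. Marchese and A. Schioppa, Lipschitz functions with prescribed blowups at many points, {\em Calc. Var. Partial Differential Equations} 58 (2019); arXiv:1612.05280.

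\bibitem{Pr} D. Preiss, Gaussian measures and the density theorem, {\em Comment. Math. Univ. Carolin.} 22 (1981), 181--193.

\bibitem{Ve} S. Verzellesi, Variational properties of local functionals driven by arbitrary anisotropies, arXiv:2402.12227.

\end{thebibliography}

\end{document}
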